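\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Greedy sequences: the sharp rate]{Greedy Sequences for Positive-definite Functions: the sharp rate and when it can be beaten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Greedy algorithm, Wasserstein distance, discrepancy, kernel herding.}
\subjclass[2020]{11K38, 31C20, 41A25, 42A82.}

\begin{abstract}
Let $f:\T\to\mathbb R$ be continuous and even with $\widehat f(k)\ge c|k|^{-2}$, and place each new point $x_{n+1}$ at a minimum of $\sum_{j\le n}f(x-x_j)$. Brown and Steinerberger proved that the empirical measure $\mu_n$ satisfies $W_2(\mu_n,dx)\lesssim n^{-1/2}$ and conjectured the rate $n^{-1}$ up to logarithms. We find the exact answer for this class: one always has
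$$W_2(\mu_n,dx)=o(n^{-1/2}),$$
and no better rate holds. In particular, the conjecture is false. The logarithmic bound they proposed for the potential also fails. Faster rates hold under further hypotheses. If $\widehat f(k)\asymp|k|^{-2}$, we prove $W_2\le n^{-3/4+o(1)}$ with no convexity or smoothness assumption. If $\widehat f(k)\asymp|k|^{-s}$ with $1<s\le2$, and $f''$ is continuous and bounded below on $(0,1)$, we obtain the optimal bounds $\sqrt{\log n}/n$ for $W_2$ and $(\log n)/n$ for the discrepancy.
\end{abstract}

\maketitle

\section{How Regular is a Greedy Sequence?}

\subsection{Introduction.}
This paper is about the speed at which a simple greedy rule spreads points over $\T=\mathbb R/\Z$. Call $f:\T\to\mathbb R$ \emph{admissible} if it is continuous and even, has mean zero, and satisfies $\widehat f(k)\ge c|k|^{-2}$ for some $c>0$ and all $k\ne0$. The standard example is $B_2(x)=x^2-x+1/6$ on $[0,1]$. Starting from arbitrary points $x_1,\dots,x_m$, a \emph{greedy sequence} is one with
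$$x_{n+1}\in\arg\min_{x\in\T}f_n(x)\quad(n\ge m),\qquad\text{where}\quad f_n(x)=\sum_{j=1}^nf(x-x_j).$$
Ties may be broken in any way. Brown and Steinerberger \cite{BS} observed that such sequences look extremely regular, and they asked three questions.
\begin{enumerate}
\item Is the energy $E_n=\sum_{i,j\le n}f(x_i-x_j)$ of size $O(\log n)$?
\item Is the potential $f_n$ uniformly of size $O(\log n)$?
\item Is the sequence as well distributed as the van der Corput sequence?
\end{enumerate}
We will see that the second and third questions have a negative answer for some admissible kernels, and a positive answer for a large class that includes kernels with a cusp.

\subsection{Connections to other problems.}
The classical measure of regularity is the discrepancy
$$D_n=\sup_{J\subset\T\text{ an arc}}\left|\frac{\#\{j\le n:x_j\in J\}}{n}-|J|\right|.$$
Schmidt \cite{Sch} showed that every sequence has $D_n\gtrsim(\log n)/n$ for infinitely many $n$. The van der Corput sequence attains this order.

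In machine learning the greedy rule is called kernel herding \cite{CWS}. It can be read as a subgradient method with constant step size for the convex functional $w\mapsto-\min w$ (see \cite{BLO}), and we borrow an argument from that subject. Gr\"unew\"alder \cite{Gr} constructed a kernel and a measure on $[0,1]$ for which herding misses the fast rate that it has in finite dimensions.

\subsection{Known results.}
The construction goes back to Steinerberger \cite{St}, who treated the logarithmic kernel. For strictly convex kernels, Pausinger \cite{P} showed that a single initial point produces a permuted van der Corput sequence. For arbitrary initial points he obtained $D_n\lesssim n^{-1/3}$. Brown and Steinerberger \cite{BS} proved $E_n\lesssim n$ and $\|f_n\|_\infty\lesssim\sqrt n$ for all admissible $f$. When $\widehat f(k)\asymp|k|^{-2}$ they also proved $\|f_n\|_\infty\lesssim n^{1/3}$ for infinitely many $n$.

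The closest work is a recent paper of Denkta\c s \cite{D}. For $f=B_2$ he answers all three questions: $E_n\lesssim\log n$, $\|f_n\|_\infty\lesssim1$ and $D_n\lesssim(\log n)/n$. His potential bound holds for all kernels that are convex and Lipschitz on $[0,1]$. For smooth perturbations of such kernels with $\widehat f(k)\asymp|k|^{-2}$, he proves $E_n\lesssim\log n$ and $\|f_n\|_\infty\lesssim\sqrt{\log n}$. He also notes that the first question has a negative answer for $\sum_{k\ge1}k^{-s}\cos2\pi kx$ with $1<s<2$, since then \emph{every} $n$-point set has energy $\gtrsim n^{2-s}$. That observation leaves open how well the greedy points are distributed. For admissible kernels without a convexity assumption, we know of no improvement on the rates of \cite{BS}.

\section{Results}

\subsection{Wasserstein distance.}
Write $\mu_n=\frac1n\sum_{j\le n}\delta_{x_j}$ and $S_n(k)=\sum_{j\le n}e^{-2\pi ikx_j}$, and let $W_p$ be the $p$-Wasserstein distance on $\T$. We have $W_1\le W_2$ and $W_1(\mu_n,dx)\le D_n$. As in \cite{BS}, we use Peyre's inequality \cite{Pe}:
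\begin{equation}\label{peyre}
n^2\,W_2(\mu_n,dx)^2\lesssim\sum_{k\ne0}\frac{|S_n(k)|^2}{k^2}\lesssim E_n.
\end{equation}
The main theorem of \cite{BS} is the bound $W_2(\mu_n,dx)\lesssim n^{-1/2}$, and it is conjectured there that the truth is $n^{-1}$ up to logarithms. Graham \cite{G} proved that every sequence has $W_2(\mu_n,dx)\gtrsim\sqrt{\log n}/n$ infinitely often. Below, constants may depend on $f$ and on the initial points, and $n\ge2$.

\subsection{Main Results.}
We begin with the optimal form of the theorem of \cite{BS}.

\begin{theorem}\label{t1}
For every admissible $f$, every greedy sequence satisfies
$$W_2(\mu_n,dx)=o(n^{-1/2}).$$
Conversely, for every positive sequence $\eta_n\to0$ there is an admissible $f$ such that every greedy sequence started from a single point satisfies
$$W_2(\mu_n,dx)\ge W_1(\mu_n,dx)>\eta_n\,n^{-1/2}\qquad\text{for infinitely many }n.$$
\end{theorem}

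This disproves the conjecture and gives a negative answer to the third question. In the second question, the lower bound is always true and the upper bound can fail by nearly $\sqrt n$.

\begin{theorem}\label{t2}
For every admissible $f$, every greedy sequence satisfies
$$\min f_n\ge-C\log n\qquad\text{and}\qquad\max f_n=o(\sqrt n).$$
There is an admissible $f$ such that every greedy sequence started from a single point has $\max f_n>\sqrt n/\log n$ for infinitely many $n$.
\end{theorem}

A matching upper bound on the Fourier coefficients is enough to improve the exponent.

\begin{theorem}\label{t3}
If $f$ is admissible and $\widehat f(k)\asymp|k|^{-2}$, then every greedy sequence satisfies
$$E_n\le n^{1/2}e^{C\sqrt{\log n}}\qquad\text{and}\qquad W_2(\mu_n,dx)\le n^{-3/4}e^{C\sqrt{\log n}}.$$
\end{theorem}

Finally, we obtain the optimal rates for kernels whose only singularity is a corner or a cusp at the origin.

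\begin{theorem}\label{t4}
Let $f$ be admissible and $C^2$ on $(0,1)$, with $f''$ bounded below. Then every greedy sequence satisfies $\|f_n\|_\infty\lesssim1$. If moreover $\widehat f(k)\asymp|k|^{-s}$ for some $1<s\le2$, then
$$W_2(\mu_n,dx)\lesssim\frac{\sqrt{\log n}}{n}\qquad\text{and}\qquad D_n\lesssim\frac{\log n}{n}.$$
\end{theorem}

Both rates are optimal by \cite{G,Sch}. For $s=2$ the Wasserstein bound is due to Denkta\c s, whose method also gives the discrepancy bound for uniformly convex Lipschitz kernels. Theorem \ref{t4} adds the range $1<s<2$, and it removes convexity from the bounds on $\|f_n\|_\infty$ and $D_n$. It applies to $\sum_{k\ge1}k^{-s}\cos2\pi kx$, so the greedy points of this kernel are optimally distributed even though their energy grows polynomially.

\subsection{Two Remarks.}
The bad kernels in Theorems \ref{t1} and \ref{t2} are generic, in the sense of Baire, among the positive-definite perturbations of $B_2$. They can therefore be taken uniformly close to $B_2$. In Theorem \ref{t1}, a small oscillating term traps about $N^2$ points on a lattice with only $5N$ sites. Some roughness is needed for this: if $f$ is $\lambda$-H\"older, then \eqref{split} below gives $E_n\lesssim n^{3/(3+\lambda)}\log^2n$.

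The second remark concerns what we do not prove. We do not know whether $E_n\lesssim\log n$ for \emph{every} kernel with $\widehat f(k)\asymp|k|^{-2}$. For that class, Theorem \ref{t3} places the worst-case exponent of $W_2$ between $3/4$ and $1$, and we do not claim that $3/4$ is sharp.

\section{Proofs}

\subsection{Two consequences of minimality.}
An admissible $f$ has an absolutely convergent Fourier series. For any even $g$ with this property, put $g_n=\sum_{j\le n}g(\cdot-x_j)$ and
$$E_n(g)=\sum_{i,j\le n}g(x_i-x_j)=\sum_k\widehat g(k)|S_n(k)|^2.$$
Then
\begin{equation}\label{step}
E_{n+1}(g)=E_n(g)+g(0)+2g_n(x_{n+1}).
\end{equation}
Let $F_n=-\min f_n$. The function $f_n+F_n$ is nonnegative and has integral $F_n$, so
\begin{equation}\label{low}
\|f_n\|_1\le2F_n\qquad\text{and}\qquad\widehat f(k)|S_n(k)|\le F_n.
\end{equation}
The first lemma is the last-iterate argument of Shamir and Zhang \cite{SZ}, adapted to our setting.

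\begin{lemma}\label{last}
For $m\le a<b$,
\begin{equation}\label{block}
\sum_k\widehat f(k)|S_b(k)-S_a(k)|^2\le(b-a)(f(0)+2F_a)-2\sum_{t=a}^{b-1}F_t.
\end{equation}
If $1\le r\le n-m+1$ and $A_r$ is the average of $F_{n-r+1},\dots,F_n$, then
$$F_n\le A_r+f(0)\log r.$$
In particular, $F_n\lesssim\log(2n)$.
\end{lemma}

\begin{proof}
The left side of \eqref{block} equals $(b-a)f(0)+2\sum_{t=a}^{b-1}(f_t-f_a)(x_{t+1})$. Since $f_t(x_{t+1})=-F_t$ and $f_a\ge-F_a$, the inequality follows.

The left side is also nonnegative. Taking $a=n-r+1$ and $b=n+1$ gives $A_r\le F_a+f(0)/2$, and hence
$$(r-1)A_{r-1}=rA_r-F_a\le(r-1)A_r+f(0)/2.$$
Dividing by $r-1$ and summing gives $F_n=A_1\le A_r+f(0)\log r$. For $r=n-m+1$, \eqref{step} gives $0\le E_{n+1}=E_m+rf(0)-2rA_r$, so $A_r\lesssim1$.
\end{proof}

For $0<h\le1$, let $T_h$ be the periodization of the tent $(1-|x|/h)_+$ and let $\rho_h=T_h/h$. Thus $\widehat{\rho_h}(k)=\sin^2(\pi kh)/(\pi kh)^2$ and $\rho_1\equiv1$. Define
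$$Q_h(n)=E_n(f-f*\rho_h),\qquad q_h=(f-f*\rho_h)(0),\qquad d_h(n)=(f_n*\rho_h-f_n)(x_{n+1}).$$
Then $0\le Q_h(n)\le Q_1(n)=E_n$. A minimum is at most any local average, so \eqref{step} gives the following.

\begin{lemma}\label{high}
For $n\ge m$ we have $d_h(n)\ge0$ and $Q_h(n+1)=Q_h(n)+q_h-2d_h(n)$.
\end{lemma}

The case $h=1$ is the argument of \cite{P,BS}. For small $h$, the lemma says that high frequencies gain energy slowly.

\subsection{The upper bounds in Theorems \ref{t1} and \ref{t2}.}
If $|k|\ge1/h$, then $1-\widehat{\rho_h}(k)\ge1/2$. By \eqref{low} and the two lemmas,
\begin{equation}\label{split}
E_n\le2Q_h(n)+\sum_{0<|k|<1/h}\frac{F_n^2}{\widehat f(k)}\lesssim1+nq_h+h^{-3}\log^2n.
\end{equation}
Continuity of $f$ gives $q_h\to0$ as $h\to0$. Taking $h=n^{-1/4}$ yields $E_n=o(n)$. It remains to apply \eqref{peyre}, Lemma \ref{last}, and the Cauchy--Schwarz bound $\|f_n\|_\infty^2\le f(0)E_n$ from \cite{BS}. \qed

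\subsection{The counterexamples in Theorems \ref{t1} and \ref{t2}.}
By translation invariance we take $m=1$ and $x_1=0$. Let $\mathcal X$ be the set of functions $B_2+p$, where $p$ is continuous and even, has mean zero, and satisfies $\widehat p\ge0$. This is a closed subset of $C(\T)$ consisting of admissible functions.

Let $\mathcal U_n$ be the set of $f\in\mathcal X$ for which every greedy sequence has $W_1(\mu_n,dx)>\eta_n/\sqrt n$. Define $\mathcal U_n'$ in the same way with the inequality $\max f_n>\sqrt n/\log n$. When kernels converge uniformly, every limit point of their greedy $n$-tuples is greedy for the limit kernel. Hence $\mathcal U_n$ and $\mathcal U_n'$ are open in $\mathcal X$. By Baire's theorem, it suffices to show that $\bigcup_{n\ge n_0}\mathcal U_n$ and $\bigcup_{n\ge n_0}\mathcal U_n'$ are dense for every $n_0$.

By Fej\'er's theorem, we only need to approximate those $f^0\in\mathcal X$ for which $f^0-B_2$ is a trigonometric polynomial. Choose $L$ so that $f^0$ is $L$-Lipschitz and $f^0(x)-Lx^2/2$ is concave on $\mathbb R$. Fix $\varepsilon>0$. Given an even positive-definite function $\gamma$ on the group $Z=\frac1q\Z/\Z$, a width $\ell\le1/(2q)$ and an integer $N$, we put
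$$G(x)=\sum_{y\in Z}\gamma(y)T_\ell(x-y)-\ell\sum_{y\in Z}\gamma(y),\qquad f(x)=f^0(x)+\varepsilon G(Nx).$$
Then $\widehat G\ge0$ and $\widehat G(0)=0$, so $f\in\mathcal X$. In both constructions below, $\|G\|_\infty\le2$.

Take a greedy sequence for $f$ and let $\Gamma_t(x)=\sum_{j\le t}G(x-Nx_j)$. If $x^*$ minimizes $f_t^0$, the concavity assumption gives $f^0_t(x)\le f^0_t(x^*)+Lt(x-x^*)^2/2$. There is a minimizer of $\Gamma_t(N\,\cdot)$ within distance $1/(2N)$ of $x^*$. Comparing $x_{t+1}$ with it, we find
\begin{equation}\label{approx}
\Gamma_t(Nx_{t+1})\le\min\Gamma_t+\frac{Lt}{8\varepsilon N^2}.
\end{equation}

\begin{proof}[The construction for Theorem \ref{t1}]
Take $q=5$ and $\gamma(y)=\cos2\pi y$. Let $N$ be large, and put
$$n=\left\lfloor\frac{\varepsilon N^2}{25L}\right\rfloor,\qquad\ell=\min\left(\frac1{10},\frac{\varepsilon N}{20Ln}\right),\qquad z_t=\sum_{j\le t}e^{2\pi iNx_j}.$$
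We claim that for $t\le n$ the points $x_1,\dots,x_t$ lie in $\frac1{5N}\Z$, and that
\begin{equation}\label{trap}
\tfrac1{10}\le|z_t|\le1,\qquad|z_t+\xi|\ge\tfrac1{10}\quad\text{whenever }\xi^5=1.
\end{equation}
Any two fifth roots of unity satisfy $|\zeta+\xi|\ge2\cos(2\pi/5)>3/5$, so the claim holds for $t=1$. Assume it for some $t<n$. Then
$$\Gamma_t(x)=\sum_{y\in Z}\operatorname{Re}\big(\overline{z_t}\,e^{2\pi iy}\big)\,T_\ell(x-y).$$
Since $\cos(\pi/5)>4/5$, \eqref{approx} gives
$$\Gamma_t(Nx_{t+1})\le-\tfrac45|z_t|+\tfrac1{200}\le-\tfrac34|z_t|.$$
Let $w$ be the point of $\frac1{5N}\Z$ nearest to $x_{t+1}$, and let $\zeta=e^{2\pi iNw}$. The last inequality shows that $N|x_{t+1}-w|<\ell$ and $\operatorname{Re}(\overline{z_t}\zeta)\le-\frac34|z_t|\le-\frac3{40}$. Therefore
$$0\ge f_t(x_{t+1})-f_t(w)\ge\left(\frac{3\varepsilon N}{40\ell}-Ln\right)|x_{t+1}-w|.$$
The bracket is positive, so $x_{t+1}=w$ and $z_{t+1}=z_t+\zeta$.

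Now $|z_{t+1}|\ge1/10$ by \eqref{trap}, and
$$|z_{t+1}|^2\le1+|z_t|^2-\tfrac32|z_t|\le1.$$
If $|z_t|\le1/2$, then $|z_{t+1}+\xi|\ge|\zeta+\xi|-1/2\ge1/10$. If $|z_t|\ge1/2$, the last display gives $|z_{t+1}|^2\le1/2$, and again $|z_{t+1}+\xi|\ge1/10$. This proves the claim.

Thus $\mu_n$ is supported on $\frac1{5N}\Z$, and
$$W_1(\mu_n,dx)\ge\int_\T\operatorname{dist}\left(x,\tfrac1{5N}\Z\right)dx=\frac1{20N}\gtrsim\sqrt{\frac{\varepsilon}{Ln}}.$$
Since $\eta_n\to0$, we have $f\in\mathcal U_n$ once $N$ is large.
\end{proof}

\begin{proof}[The construction for Theorem \ref{t2}]
Let $n$ be large. Choose distinct primes $p_0,\dots,p_n>10$, and put $q=p_0\cdots p_n$, $\ell=1/(2q)$, $a_i=1/p_i$ and $A=\{a_1,\dots,a_n\}$. In $\T$, the $a_i$ satisfy no nontrivial integer relation with coefficients of size at most $10$. Put
$$\delta=\frac1{2n^2},\qquad\beta=\frac1{40\sqrt{n\log n}}.$$
Let $\gamma^0$ equal $1$ at $0$, equal $-\delta$ on $(A-A)\setminus\{0\}$, equal $\beta$ on $\pm(a_0-A)$, and vanish elsewhere on $Z$. Its discrete Fourier transform satisfies
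$$\sum_{y\in Z}\gamma^0(y)e^{-2\pi iky}\ge\frac12-2\beta\Big|\sum_{j=1}^ne^{2\pi ika_j}\Big|.$$
For $k$ uniformly distributed modulo $q$, the summands on the right are independent with mean zero. By Hoeffding's inequality, the transform is negative with probability at most $4n^{-25}$, and it is always at least $-n$. Replacing it by its positive part gives an even positive-definite $\gamma$ with $|\gamma-\gamma^0|\le n^{-10}$.

We first follow a greedy sequence for $G$ itself. As long as the points lie in $Z$ and $\min\gamma_t<0$, the next point is a minimizer of $\gamma_t$ on $Z$. The error $|\gamma_t-\gamma_t^0|\le n^{-9}$ is much smaller than $\delta$. Hence $x_2-x_1\in(A-A)\setminus\{0\}$, and after a translation $x_1,x_2$ are distinct elements of $A$.

Suppose that $x_1,\dots,x_t$ are distinct elements of $A$, with $2\le t<n$. Then $\gamma_t^0$ is positive at these points and equals $-t\delta$ on the rest of $A$. Outside $A$ it is at least $-\delta$, except at the points $x_i+x_j-a$ with $i\ne j$ and $a\in A$, where it is at least $-2\delta$. For $t\ge3$ this forces $x_{t+1}$ to be a new element of $A$. For $t=2$ the same is true, possibly after applying the reflection $x\mapsto x_1+x_2-x$. So $\{x_1,\dots,x_n\}=A$ up to an isometry. Evaluating at $a_0$ gives $\max G_n\ge n\beta-2$.

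We return to $f$, with $n$ and $G$ fixed. By \eqref{approx}, every limit point of $(Nx_1,\dots,Nx_n)$ as $N\to\infty$ is greedy for $G$. For large $N$, every greedy sequence for $f$ therefore has $\max\Gamma_n\ge n\beta-3$. There is a maximizer of $\Gamma_n(N\,\cdot)$ within $1/N$ of a point where $f_n^0\ge0$. Thus
$$\max f_n\ge\varepsilon(n\beta-3)-Ln/N>\sqrt n/\log n$$
if we choose first $n$ and then $N$ large enough. This shows $f\in\mathcal U_n'$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}.}
Here $q_h\lesssim h$. Fix a large $n$ and put $E=\max_{m\le t\le n}E_t$. We know that $E\lesssim n$, and we may assume $E\ge\sqrt n$. Energy is created slowly, so it will be enough to show that each frequency band held little energy at some recent time. We write
$$\Delta_hw=w(\cdot+h)-2w+w(\cdot-h).$$
All times are integers, and all scales in this subsection are powers of $2$.

\begin{lemma}\label{band}
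There is a constant $C$ with the following property. Let $E^{-1}\log^5n\le h\le1/2$ and $N=\lceil E/(h\log^2n)\rceil$. Then every time interval $I\subset[m,n]$ of length $N$ contains a $t$ with
$$Q_{2h}(t)-Q_h(t)\le X\sqrt{E/h},\qquad\text{where }X=e^{C\sqrt{\log n}}.$$
\end{lemma}

\begin{proof}
For $h\le r\le1/2$ define
$$y_t^r=\sum_{j\le t}T_r(\cdot-x_j)-tr,\qquad u_t^r=-r^{-1}\Delta_rf_t.$$
Both have mean zero. For $k\ne0$,
$$\widehat{y^r_t}(k)=r\widehat{\rho_r}(k)S_t(k),\qquad\widehat{u^r_t}(k)=4\pi^2k^2\widehat f(k)\,\widehat{y^r_t}(k).$$
Since $\widehat{\rho_r}-\widehat{\rho_{2r}}=\pi^2k^2r^2\widehat{\rho_r}^{\,2}$, we have $Q_{2r}(t)-Q_r(t)=\frac14\langle u^r_t,y^r_t\rangle$.

A \emph{window} is an interval $V=[a,b]\subset I$. We put $y^r_V=y^r_b-y^r_a$ and $u^r_V=u^r_b-u^r_a$. The hypothesis on $\widehat f$ gives
\begin{equation}\label{coer}
\|u\|_2^2\asymp\|y\|_2^2\asymp\langle u,y\rangle\qquad\text{for }(u,y)=(u^r_t,y^r_t)\text{ or }(u^r_V,y^r_V).
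\end{equation}
We measure square-root cancellation over windows by
$$\Lambda_r=\max_{1\le\tau\le N}\frac1{N\tau r}\sum_{|V|=\tau}\|y^r_V\|_2^2.$$
Lemma \ref{last} gives $\|y^r_V\|_2^2\lesssim|V|\log n$, and so $\Lambda_r\lesssim r^{-1}\log n$.

\emph{Step 1: the potential is flat near new points.}
Fix $h\le r\le R\le1/2$. For a window $V=[a,b]$ of length $\sigma$, put
$$\osc_V=\max_{t,t'\in V}|u^r_t-u^r_{t'}|,\qquad e_V=\frac2{\sigma R}\sum_{j=a}^{b-1}T_R(\cdot-x_{j+1})\,|u^r_j|,$$
and let $H_V=\{x:y^R_V(x)<-\sigma R/2\}$. Outside $H_V$, the weights in $e_V$ add up to at least $1$. Hence
\begin{equation}\label{flat}
|u^r_t|\le\osc_V+e_V\qquad\text{on }\T\setminus H_V,\text{ for all }t\in V.
\end{equation}
We claim that, summing over all windows of length $\sigma$,
\begin{equation}\label{three}
\begin{gathered}
\sum_V|H_V|\lesssim\frac{N\Lambda_R}{\sigma R},\qquad\sum_V\|\osc_V\|_2^2\lesssim N\sigma r\Lambda_r\log^2n,\\
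\sum_V\|e_V\|_1\lesssim\frac{NR}r\log^2n.
\end{gathered}
\end{equation}
The first bound is Chebyshev's inequality.

The second is the Rademacher--Menshov argument. Each $[a,t]\subset V$ is a union of windows $[a+i2^l,a+(i+1)2^l]$, at most one for each $l$. By Cauchy--Schwarz, $\osc_V^2$ is at most $O(\log n)$ times the sum of $|u^r_{V'}|^2$ over all windows $V'\subset V$ of this form. As $V$ varies, a given window of length $2^l$ occurs at most $\sigma2^{-l}$ times. Now use \eqref{coer} and sum over $l$.

For the third bound, let $w=f_j-f_j(x_{j+1})\ge0$. Then $|\Delta_rf_j|\le w(\cdot+r)+2w+w(\cdot-r)$. Also $T_R$ and $T_R(\cdot\pm r)$ are at most $2T_{2R}$. Therefore
$$\int_\T T_R(x-x_{j+1})|u^r_j(x)|\,dx\le\frac8r\int_\T T_{2R}(x-x_{j+1})w(x)\,dx=\frac{16R}r\,d_{2R}(j).$$
Each $j$ occurs in at most $\sigma$ windows. By Lemma \ref{high}, the sum of $d_{2R}(j)$ over the $N$ steps of $I$ is $\lesssim E+NR\lesssim NR\log^2n$. This proves \eqref{three}.

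\emph{Step 2: induction on scales.}
Let $P$ be a power of $2$ with $P\asymp e^{\sqrt{\log n}}$. Suppose that $r\ge h$ and $R:=P^3r\le1/2$. We show that
\begin{equation}\label{rec}
\Lambda_r\lesssim\Lambda_{Pr}+\Lambda_{P^3r}+P^5.
\end{equation}
Let $V=[a,b]$ have length $\tau$. If $\tau\le\log^3n$, the trivial bound $\|y^r_V\|_2^2\le\tau^2r$ is enough. Otherwise let $V'$ and $V''$ be the first and last subwindows of $V$ of length $\sigma=\lceil\tau/\log^3n\rceil$.

Divide $\T$ into arcs $J$ of length $Pr/4$. Let $n_J$ count the $j\in(a,b]$ with $x_j$ within distance $r$ of $J$, and let $\Omega$ be the union of the arcs with $n_J>4\tau Pr$. On such an arc, $y^{Pr}_V\ge n_J/2-\tau Pr\ge n_J/4$, while $\int_J|y^r_V|^2\lesssim rn_J^2$. Thus
$$\int_\Omega|y^r_V|^2\lesssim P^{-1}\|y^{Pr}_V\|_2^2,\qquad\text{and}\qquad|y^r_V|\le4\tau Pr\quad\text{outside }\Omega.$$
Split the integral $\langle u^r_V,y^r_V\rangle$ over $\Omega$, over $(H_{V'}\cup H_{V''})\setminus\Omega$, and over the rest of $\T$. On the last set, apply \eqref{flat} at times $a$ and $b$. Using \eqref{coer} and Cauchy--Schwarz, and absorbing the factors $\|y^r_V\|_2$, we obtain
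$$\|y^r_V\|_2^2\lesssim\frac{\|y^{Pr}_V\|_2^2}P+\sum_{U\in\{V',V''\}}\Big((\tau Pr)^2|H_U|+\|\osc_U\|_2^2+\tau Pr\|e_U\|_1\Big).$$
Sum over $V$, apply \eqref{three}, divide by $N\tau r$ and maximize over $\tau$. This gives
$$\Lambda_r\lesssim\Lambda_{Pr}+\frac{\log^3n}P\Lambda_R+\frac{\Lambda_r}{\log n}+P^4\log^2n.$$
For large $n$ this implies \eqref{rec}. When $P^3r>1/2$ we already know that $\Lambda_r\lesssim P^5$. Since $h\gtrsim1/n$, iterating \eqref{rec} takes $O(\sqrt{\log n})$ steps, and so $\Lambda_h\le e^{O(\sqrt{\log n})}$.

\emph{Step 3: choice of $t$.}
Put $Y=\sqrt{E/h}$. We have $\sum_kk^2h^2\widehat{\rho_h}(k)^2\le\sum_k\widehat{\rho_h}(k)=1/h$, so Cauchy--Schwarz gives $\|y^h_t\|_\infty\lesssim Y$. Apply Step 1 with $r=R=h$ and $\sigma=\lceil Y/h\rceil$. The lower bound on $h$ ensures that $\sigma\le N/2$. For $V=[t,t+\sigma]\subset I$, \eqref{coer} and \eqref{flat} give
$$\|y^h_t\|_2^2\lesssim Y^2|H_V|+\|\osc_V\|_2^2+Y\|e_V\|_1.$$
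By \eqref{three}, the average of the right side over these windows is $\lesssim(1+\Lambda_h)Y\log^2n$. Since $Q_{2h}(t)-Q_h(t)\asymp\|y^h_t\|_2^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume $X\ge\log^3n$. Let $j_*$ be the largest integer with $2^{j_*}\le E/(100X^2)$. For $1\le j\le j_*$, let $h_j=2^{-j}$ and let $N_j$ be the corresponding length in Lemma \ref{band}.

Choose $t_0\in[m,n]$ with $Q_1(t_0)=E$. Going backwards in time, let $t_j\in[t_{j-1}-N_j,t_{j-1}]$ be the time given by Lemma \ref{band} at scale $h_j$. By Lemma \ref{high},
$$Q_{2h_j}(t_{j-1})\le Q_{2h_j}(t_j)+N_jq_{2h_j}\le Q_{h_j}(t_j)+X\sqrt{2^jE}+O(E/\log^2n).$$
If at some stage $t_{j-1}-N_j<m$, we stop and use $Q_{2h_j}(t_{j-1})\le E_m+O(E/\log^2n)$ instead. Otherwise we finish with $Q_{h_{j_*}}(t_{j_*})\le E_m+O(n2^{-j_*})$. Now $j_*\lesssim\log n$ and $\sum_{j\le j_*}X\sqrt{2^jE}\le E/2$. Adding the inequalities gives
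$$E\le E/2+O(E/\log n)+E_m+O(nX^2/E).$$
Hence $E\lesssim X\sqrt n$, and \eqref{peyre} gives the Wasserstein bound.
\end{proof}

\subsection{Proof of Theorem \ref{t4}.}
We first separate a convex part of $f$. Admissibility gives $f(0)-f(x)\gtrsim B_2(0)-B_2(x)=x(1-x)$ on $[0,1]$. Hence $\int_0^1f''=-2f'(0^+)\in(0,\infty]$. Since $f''$ is continuous and bounded below, there is an even trigonometric polynomial $\chi\le f''$ with $c_0:=\int\chi>0$. Let $p$ be the mean-zero trigonometric polynomial with $p''=\chi-c_0$. Then
$$f=\varphi+p,\qquad\varphi''\ge c_0\ \text{ on }(0,1).$$
For $x\ge0$ put $\omega(x)=\varphi(0)-\varphi(\min(x,1/2))$. This function is concave and nondecreasing, it is a modulus of continuity for $\varphi$, and $\omega(x)\gtrsim x$ on $[0,1/2]$.

Fix $n$ and put $M=1+\max_{m\le t\le n}F_t$. By \eqref{low}, the potentials $p_t$ with $m\le t\le n$ are $\kappa$-Lipschitz for some $\kappa\lesssim M$. For $a\le x\le b$ with $a<b$, write
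$$[w](a,x,b)=w(x)-\theta w(a)-(1-\theta)w(b),\qquad\theta=\frac{b-x}{b-a}.$$
The next lemma extends the chord estimate of Denkta\c s \cite[Theorem 7 and \S8.1]{D} to kernels that need not be Lipschitz. The splitting of the chord is his. The new point is the use of Jensen's inequality for the added term.

\begin{lemma}\label{chord}
For $m\le t\le n$ and $b-a\le1/2$,
$$[\varphi_t](a,x,b)\le(m+1)\big(\omega(x-a)+\omega(b-x)\big)+2\kappa(b-a).$$
\end{lemma}

\begin{proof}
This is clear for $t=m$, and also when $x$ is an endpoint. We pass from $t$ to $t+1$. If $(a,b)$ contains no lift of $x_{t+1}$, the new summand is convex on $[a,b]$ and contributes at most $0$. Otherwise let $z$ be this lift. By symmetry we may assume $a<x\le z<b$. Then
$$[\varphi_t](a,x,b)=[\varphi_t](a,x,z)+\frac{x-a}{z-a}\,[\varphi_t](a,z,b).$$
Since $z$ minimizes $\varphi_t+p_t$, we have $[\varphi_t](a,z,b)\le-[p_t](a,z,b)\le2\kappa(b-z)$. By concavity of $\omega$, the new summand contributes
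\begin{align*}
\theta\omega(z-a)+(1-\theta)\omega(b-z)-\omega(z-x)
&\le\omega\big(z-x+2(1-\theta)(b-z)\big)-\omega(z-x)\\
&\le2\big(\omega(b-x)-\omega(z-x)\big).
\end{align*}
Adding these two bounds to the inductive bound for $(a,x,z)$ completes the step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Step 1: second differences.}
Lemma \ref{chord} with $a=x-h$ and $b=x+h$ gives
\begin{equation}\label{oneside}
\Delta_h\varphi_t\ge-CM\omega(h),\qquad\Delta_hf_t\ge-CM\omega(h)\qquad(0<h\le1/4).
\end{equation}
Averaging over $h$ and using \eqref{low}, we get $\|f_t\|_\infty\lesssim M$. The function $v=\Delta_hf_t+CM\omega(h)$ is nonnegative, and
$$v(\cdot-h)+2v+v(\cdot+h)=\Delta_{2h}f_t+4CM\omega(h).$$
By positivity, the left side has $L^\infty$ norm at least $2\|v\|_\infty$ and $L^2$ norm at least $\sqrt6\|v\|_2$. We iterate these inequalities until $h>1/8$. Since $\omega(2h)\le2\omega(h)$ and $2<\sqrt6$, we obtain
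\begin{equation}\label{twoside}
\|\Delta_hf_t\|_2\lesssim M\omega(h),\qquad\|\Delta_hf_t\|_\infty\lesssim M\sum_{j\ge0}2^{-j}\omega(2^jh).
\end{equation}

\emph{Step 2: $M$ is bounded.}
The last sum tends to $0$ with $h$. We can therefore fix $h$, independently of $n$, so that $\|f_t*\rho_h-f_t\|_\infty\le M/4$ for $m\le t\le n$. Since $\widehat{\rho_h}(k)/\widehat f(k)\lesssim h^{-2}$, the energy $\mathcal E_t=E_t(f*\rho_h)$ satisfies
$$0\le\mathcal E_t\lesssim h^{-2}\|f_t\|_2^2\le C_1M^2.$$
By \eqref{step}, $\mathcal E_{t+1}-\mathcal E_t\le f(0)-2F_t+M/2$. Let $r=\lceil2C_1M\rceil$. The average of $F_t$ over any $r$ consecutive times in $[m,n]$ is then at most $(M+f(0))/2$.

Lemma \ref{last} now gives $F_t\le M/2+O(\log2M)$ for $m+r\le t\le n$. For $t<m+r$ it gives $F_t\lesssim\log2M$ directly. Thus $M\le M/2+O(\log2M)$, and $M\lesssim1$ uniformly in $n$. In particular $\|f_n\|_\infty\lesssim1$.

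\emph{Step 3: Wasserstein distance.}
From now on $\widehat f(k)\asymp|k|^{-s}$, so $\omega(h)\lesssim h^{s-1}$. Take $h=1/(4K)$ with $K\ge1$. The multiplier $-4\sin^2(\pi kh)$ of $\Delta_h$ has modulus at least $2$ for $K\le|k|<2K$. By \eqref{twoside} and Parseval's identity,
$$\sum_{K\le|k|<2K}\frac{|S_n(k)|^2}{k^2}\lesssim K^{2s-2}\|\Delta_hf_n\|_2^2\lesssim1.$$
There are $O(\log n)$ dyadic blocks below $n^2$, and the remaining frequencies contribute $O(1)$ because $|S_n(k)|\le n$. Now apply \eqref{peyre}.

\emph{Step 4: counting with tents.}
For $h\le1/4$ let $y^h=\sum_{j\le n}T_h(\cdot-x_j)-nh$ and $Y(h)=\max y^h$. We show that $Y(h)\lesssim1$ by a maximum principle (compare \cite[Lemma 17]{D}). Integration by parts gives
$$\psi(k):=\int_0^1(1-\cos2\pi kx)\varphi''(x)\,dx=4\pi^2k^2\widehat\varphi(k)\asymp|k|^{2-s}\qquad(k\ne0).$$
The boundary terms vanish because $x\omega'(x)\le\omega(x)$. For $\tau>0$ there is a probability measure $\nu_\tau$ on $\T$ with $\widehat{\nu_\tau}=e^{-\tau\psi}$: it is the weak limit of compound Poisson laws whose jump densities increase to $\tau\varphi''$.

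The function $-h^{-1}\Delta_h\varphi_n$ has Fourier coefficients $\psi(k)\widehat{y^h}(k)$. Hence \eqref{oneside} gives
\begin{equation}\label{semi}
y^h-\nu_\tau*y^h=-\frac1h\int_0^\tau\nu_\sigma*\Delta_h\varphi_n\,d\sigma\le C\tau h^{s-2}.
\end{equation}
Since $\varphi''\ge c_0$, we have $\nu_1\ge(1-e^{-c_0})\,dx$. As $y^h$ has mean zero, \eqref{semi} with $\tau=1$ gives $Y(h)\lesssim h^{s-2}$. This settles the case $s=2$, and also the case $h>1/8$.

Now let $s<2$ and $h\le1/8$, and write $\tau=r^{2-s}$. The Fourier series shows that $\nu_\tau$ has a smooth density with $\nu_\tau(0)\gtrsim1/r$ and $\|\nu_\tau'\|_\infty\lesssim1/r^2$. If $r$ is a sufficiently large fixed multiple of $h$, it follows that $\nu_\tau\ge\varepsilon\rho_{2h}$ for a constant $\varepsilon\in(0,1)$. Since $\rho_{2h}*y^h=\frac12\rho_h*y^{2h}$, \eqref{semi} gives
$$Y(h)\le O(1)+(1-\varepsilon)Y(h)+\tfrac\varepsilon2Y(2h).$$
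Thus $Y(h)\le\frac12Y(2h)+O(1)$, and $Y(h)\lesssim1$ by iteration.

\emph{Step 5: discrepancy.}
Let $n\ge8$ and let $J$ be an arc with $|J|\le1/4$. Enlarge it by $1/n$ on each side to obtain $[a,b]$, and put $h_j=2^{-j}(b-a)$ and $l=\lceil\log_2n\rceil$. The function
$$T_{h_1}(x-a-h_1)+\frac12\sum_{j=2}^l\big(T_{h_j}(x-a-h_j)+T_{h_j}(x-b+h_j)\big)$$
is the trapezoid supported on $[a,b]$ that equals $1$ on $[a+h_l,b-h_l]\supset J$. Applying Step 4 to each of its $O(\log n)$ tents shows that $J$ contains at most $n|J|+O(\log n)$ of the points $x_1,\dots,x_n$. Every arc is a union of four such arcs, and the matching lower bound follows by passing to the complement.
\end{proof}

\end{document}
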